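# THE EXACT 1/t LAW OF QUANTUM POINCARÉ RECURRENCES IN THE RANDOM-PHASE KEPLER MAP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time survival probability in the quantum Kepler map for microwave ionization, with the phases of the free motion taken independent and uniform. For every kick strength, and for sharp or soft absorption borders, we prove that the mean recurrence probability is asymptotic to $\ell/2t$, where $\ell$ is the localization length. No logarithmic or log-periodic factor remains, and the kick is not truncated. The mean survival probability of each level of the border also decays as $1/t$. The time-integrated law holds in almost every sample.

&nbsp;

Since the measurements of Bayfield and Koch [1], Rydberg atoms in a microwave field have been a testing ground for quantum chaos. Their excitation is approximately described by the Kepler map, in which the electron receives one kick at each passage near the nucleus. Interference stops the resulting diffusion and localizes the electron in the number of absorbed photons [2].

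At long times, experiments show an algebraic decay of the survival probability [3]. Casati, Maspero and Shepelyansky found the law $P(t)\propto1/t$ numerically in the open kicked rotator [4]. They argued that a state at distance $x$ from the border lives for a time $e^{2x/\ell}$, which gives the order of magnitude $P\sim\ell/t$. Benenti, Casati and collaborators then observed this law in simulations of driven hydrogen [5]. Later computations showed that it requires suitable initial states [6].

Analytical progress has mostly concerned disordered wires. The $t^{-2}$ tail of a reflected pulse was derived for weak disorder [7]. The related $1/\Gamma$ density of resonance widths was obtained for single-channel chains [8], most completely for weak white noise [9]. Klopp gave rigorous resonance statistics for the nearest-neighbour Anderson chain [10]. Recent localization theorems for the kicked rotator and for long-range hopping [11] concern closed systems. To our knowledge, none of this work proves the $1/t$ law for a kicked system or fixes its amplitude at arbitrary coupling. One obstacle is that the kick has infinite range, so there are infinitely many open channels and no finite transfer matrix.

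Here we prove the law, with its exact amplitude, in the random-phase version of the map. We label the photonic levels by $n\in\mathbb Z$, increasing away from the continuum. One iteration is $\psi\mapsto DK\psi$, where

$$K_{mn}=K_{m-n}=(-i)^{|m-n|}J_{|m-n|}(k),\qquad D={\rm diag}(d_n),\quad d_n=\sqrt{1-\mu_n}\,e^{i\theta_n}.\tag{1}$$

Thus $K$ is the unitary kick $e^{-ik\cos\phi}$, with $k>0$. The phases $\theta_n$ are independent and uniform, and $\langle\cdot\rangle$ denotes their average.

The number $\mu_n$ is the probability of direct ionization from level $n$. We take $\mu_n=0$ for $n\ge1$. For $n\le0$ we take $0<\mu_n\le1$, with $\mu_n=1$ for all but finitely many of these levels. The border may therefore be sharp, or contain any finite number of bound levels with arbitrarily small direct widths. The survival and recurrence probabilities are

$$P_m(t)=\|(DK)^t\delta_m\|^2,\qquad P(t)=\sum_{m\le0}\mu_mP_m(t)\quad(t\ge1).\tag{2}$$

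For a sharp border, $P_0$ corresponds to the initial condition used for the localized regime in [4].

We write $G=(K^*-D)^{-1}$. For a finite set $\Lambda$, $G_\Lambda$ is this Green function with $d_n=e^{i\theta_n}$ on $\Lambda$ and $d_n=0$ elsewhere.

**Theorem.** *For every $k>0$ the localization length $\ell$, defined by*

$$\gamma=\frac1\ell=-\lim_{n\to\infty}\frac1n\lim_{\Lambda\uparrow\mathbb Z}\langle\ln|G_\Lambda(0,n)|\rangle,\tag{3}$$

*exists and satisfies $0<\ell<\infty$. For every border,*

$$\lim_{t\to\infty}t\,\langle P(t)\rangle=\frac\ell2.\tag{4}$$

*There are numbers $b_m>0$ with $\sum_{m\le0}b_m=1$ such that, for each $m\le0$,*

$$\lim_{t\to\infty}t\,\langle P_m(t)\rangle=\frac{b_m}{\mu_m}\,\frac\ell2.\tag{5}$$

*For almost every sequence of phases,*

$$\lim_{t\to\infty}\frac1{\ln t}\sum_{t'=1}^tP(t')=\frac\ell2.\tag{6}$$

The counting argument of [4] suggests the constant in (4), but it cannot give the limit. If the widths were exactly $\Gamma_x=e^{-2x/\ell}$, then $t\sum_x\Gamma_xe^{-\Gamma_xt}$ would oscillate in $\ln t$ forever. We must show that the logarithms of the lifetimes have asymptotically constant mean density. This is an analogue of Blackwell's renewal theorem [12] for dependent variables. We obtain it by tuning one level to resonance, which multiplies the lifetimes behind that level by an adjustable factor.

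We first examine the dependence on a single phase. Through Lemma 2, the moduli $|d_n|\le1$ are arbitrary, with finitely many nonzero. We use that $K$ is symmetric, that $|K_j|\le(k/2)^{|j|}/|j|!$, and that $K_j\ne0$ for $|j|\ge h:=\lceil k\rceil$. The last fact holds because the first positive zero of $J_j$ exceeds $j$. Positive constants $C,c$ may change from line to line. They depend only on $k$, the border, and parameters declared fixed.

Since $\det(1-DK)$ is a nonzero polynomial, $G$ exists almost surely. It is symmetric and satisfies $G=K+KDG$. Two such Green functions are related by $G-\tilde G=G(D-\tilde D)\tilde G$. If $d_x=0$, taking norms in $K^*G\delta_x=\delta_x+DG\delta_x$ gives conservation of flux:

$$\sum_u(1-|d_u|^2)\,|G(u,x)|^2=1.\tag{7}$$

A superscript $a$ means that $d_a$ is set to zero in $G$. By (7), $\rho_a=G^a(a,a)$ has modulus at most one. With $\zeta_a=d_a/(1-d_a\rho_a)$ we have

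$$G(m,x)=G^a(m,x)+\zeta_aG^a(m,a)G^a(a,x),\qquad G(m,a)=\frac{G^a(m,a)}{1-d_a\rho_a}.\tag{8}$$

Let $A(x)=(\sqrt{\mu_m}\,G(m,x))_{m\le0}$ be the vector of ionization amplitudes, and $|A(x)|$ its Euclidean norm. We use it only when $|d_m|^2\le1-\mu_m$. Let $F(x)$ stand for $A(x)$ or for an entry $G(m,x)$. By (8),

$$F(x)=\frac{\alpha+e^{i\theta_a}\beta}{1-d_a\rho_a},\qquad\alpha=F^a(x),\quad\beta=|d_a|\,[F^a(a)G^a(a,x)-\rho_a\alpha].$$

Put $M=\max(|\alpha|,|\beta|)$. Each of $|\alpha+e^{i\theta_a}\beta|/M$ and $|1-d_a\rho_a|$ lies between $|\sin\frac12(\theta_a-\theta^*)|$ and $2$, for a suitable $\theta^*$. For vectors this follows by projecting on the longer one. Averaging over $\theta_a$ alone therefore gives

$$\big\langle(|F(x)|/M)^{\pm1/2}\big\rangle_a\le C.\tag{9}$$

With $p=1/8$, we record three consequences.

(a) The averages $\langle|F|^p\rangle_a$ and $\langle\ln|F|\rangle_a$ are nondecreasing in $|d_a|$, by subharmonicity. Also $\langle|F|^{3p}\rangle_a^{1/3}\le C\langle|F|^p\rangle_a$, by (9).

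(b) We have $\langle|A(x)|^{1/2}\rangle\le C$ and $\langle|G(m,x)|^{1/2}\rangle\le C$, and the second bound needs only the average over $\theta_m,\theta_x$. Indeed, (8) removes $d_x$ and $d_m$, after which (7) bounds the numerator by one.

(c) Since $|d_a|\,|F^a(a)G^a(a,x)|\le2M$, the Cauchy–Schwarz inequality gives

$$\langle T^{1/4}\rangle_a\le C,\qquad T=\frac{|d_a|\,|F(a)|\,|G(a,x)|}{|F(x)|}.\tag{10}$$

Next we need localization for all $k$. The iteration below is the fractional-moment method of [13], adapted to unitary operators in [14]. Flux conservation supplies the small parameter.

**Lemma 1.** *Uniformly in the moduli, $\langle|G(m,x)|^p\rangle\le Ce^{-c|m-x|}$.*

*Proof.* By (a) it suffices to bound $f(x)=\sup_\Lambda\langle|G_\Lambda(0,x)|^p\rangle$, which is at most $C$ by (b).

Switch on the levels in the order $1,-1,2,-2,\dots$, keeping $d_0=0$. Let $\Lambda_u$ be the set of levels preceding $u$. Switching on $u$ adds $\zeta_uG_{\Lambda_u}(0,u)^2$ to $G(0,0)$. If $|\rho_u|<1$, then $\langle\zeta_u\rangle_u=0$ and $\langle|\zeta_u|^2\rangle_u\ge1$. If $|\rho_u|=1$, the increment vanishes by (7). The increments are thus orthogonal, and $|G(0,0)|\le1$ gives

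$$\sum_{u\neq0}\langle|G_{\Lambda_u}(0,u)|^4\rangle\le1.$$

Let $B=\{|u|<L\}$ and $\kappa(j)=\sum_{i\ge j}|K_i|^p$. For $|u|\ge L$, (8) and (a) bound $\langle|G_B(0,u)|^p\rangle$ by $C\langle|G_{\Lambda_u}(0,u)|^p\rangle$, which tends to zero as $|u|\to\infty$. The identity $G=K+GDK$ and (b) also bound it by $C\kappa(|u|-L)$. By dominated convergence,

$$\Delta_L:=\sum_{|u|\ge L}e^{|u|/L}\langle|G_B(0,u)|^p\rangle\to0\qquad(L\to\infty).$$

For $\Lambda\supset B$, two resolvent identities give

$$G_\Lambda(0,x)=G_B(0,x)+\sum_{u\in\Lambda\setminus B}G_B(0,u)d_u\Big[G_{\Lambda\setminus B}(u,x)+\sum_{v\in B}G_\Lambda(u,v)d_vG_{\Lambda\setminus B}(v,x)\Big].$$

Take $p$-th powers. In each triple product, average first over $\theta_u,\theta_v$, using Hölder's inequality, (a) and (b). This removes the middle factor at the cost of a constant, and the two remaining factors are independent. Expanding $G_{\Lambda\setminus B}(v,x)$ by $G=K+KDG$, we find for $|x|\ge L$

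$$f(x)\le C\kappa(|x|-L)+\sum_{|u|\ge L}\pi(u)f(x-u),\qquad\pi(u)=\langle|G_B(0,u)|^p\rangle+C\Delta_L\kappa(|u|-L).$$

Fix $L$ so large that $\sum\pi(u)e^{|u|/L}\le1/2$. Then $f\le Ce^{-|\cdot|/L}+\pi*f$ everywhere. Since $f$ is bounded, iteration gives $f(x)\le2Ce^{-|x|/L}$. ∎

In particular, if $D$ and $\tilde D$ differ only in their moduli on a set $S$, the resolvent identity gives

$$\langle|G(m,x)-\tilde G(m,x)|^{p/2}\rangle\le C\sum_{u\in S}e^{-c|m-u|-c|u-x|}.\tag{11}$$

To control lifetimes we also need lower bounds and the exact rate of decay.

**Lemma 2.** *(i) There is $q\in(0,p]$ such that, if $m\le x$ and $|d_u|=1$ for $m<u\le x+h$, then $\langle|G(m,x)|^{-q}\rangle\le e^{C(1+x-m)}$.*

*(ii) The limit (3) exists and $0<\gamma<\infty$. There is $R$ such that, for fixed $\eta\in(0,1)$, if $|d_u|=1$ for $|u-x|\le Rn$, then*

$${\rm Prob}\big(\,\big|\ln|G(x,x+n)|+\gamma n\big|>\eta n\big)\le Ce^{-cn}.$$

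*Proof.* Suppose that $j$ of the $d_u$ are nonzero and that $\langle\ln|G(m,x)|\rangle$ is finite. Reveal the phases one at a time. By (9) and Jensen's inequality, each martingale difference $\xi$ of $\ln|G(m,x)|$ obeys $\langle e^{|\xi|/2}\mid{\rm past}\rangle\le C$. Hence $\langle e^{z\xi}\mid{\rm past}\rangle\le e^{Cz^2}$ for $|z|\le1/4$, and

$${\rm Prob}\big(\,\big|\ln|G|-\langle\ln|G|\rangle\big|>v\big)\le2e^{-cv^2/(j+v)}.\tag{12}$$

By (a), $\langle\ln|G(m,x)|\rangle\ge\ln|K_{m-x}|$. By (10), whenever $|d_a|=1$,

$$\langle\ln|G(m,x)|\rangle\ge\langle\ln|G(m,a)|\rangle+\langle\ln|G(a,x)|\rangle-C.\tag{13}$$

Join $m$ to $x$ by the steps $u\to u+h+1\to u+1$, or by $m\to m+h\to m$ if $m=x$. Under the hypothesis of (i), this gives $\langle\ln|G(m,x)|\rangle\ge-C_0(1+x-m)$, with $C_0\ge1$.

For $v\ge2C_0(1+x-m)$, define $\tilde G$ by switching off all levels farther than $Rv$ from $[m,x]$. For large $R$ the same bound on the mean holds for $\tilde G$. Outside a set of probability $Ce^{-cv}$, (12) gives $|\tilde G|\ge e^{-v}$ and (11) gives $|G-\tilde G|\le e^{-v}/2$. Integration over $v$ proves (i).

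By (a), the inner limit in (3) is a supremum, which we call $\mathcal L(n)$. By (13), $\mathcal L(n)-C$ is superadditive, so $\gamma$ exists. It is finite by the bound above, and positive by Lemma 1 and Jensen's inequality.

For $R\ge2$ the mean of $\ln|G_{[-Rn,Rn]}(0,n)|$ is $-\gamma n+o(n)$. The upper bound is $\mathcal L(n)$. For the lower bound, choose a large $j$ and a finite set attaining $\mathcal L(j)$ to within one, and chain its translates using (13) and (a). Now apply (12). Finally, take $R$ so large that, by (11), the exterior levels change $G(0,n)$ by less than $e^{-(\gamma+2)n}$ outside a set of probability $Ce^{-cn}$. ∎

We now return to the border in (1). Let $s$ be a large parameter, which plays the role of $\ln t$, and put

$$N=\lfloor s^2\rfloor,\qquad Q=\lceil(\ln s)^2\rceil.$$

Unless stated otherwise, $G$ and $A$ refer to the system with $d_n$ set to zero for $n>N$.

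An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $Ce^{-cQ}$. This property survives the intersection of polynomially many events, and conditioning on an event of probability at least $1/s$. The failure set contributes negligibly to the mean of any quantity bounded by a power of $s$. A variable with a bounded fractional moment is w.o.p. at most $e^{\eta Q}$, for any fixed $\eta>0$.

The next lemma replaces transfer matrices. It says that paths which jump over a level $y$ typically carry no more amplitude, up to a constant, than paths through $y$. It is a random analogue of Ancona's inequality for positive Green functions [15].

**Lemma 3.** *For $1\le y<x\le\min(20y,N/3)$,*

$$Z_x=\frac{|A^y(x)|}{|A^y(y)|\,|G^y(y,x)|}\qquad\text{satisfies}\qquad\langle Z_x^{q/4}\rangle\le C.$$

*Proof.* Let $\Pi$ project on the levels $\ge y$. The identity $G^y[K^*,\Pi]G^y=\Pi G^y-G^y\Pi$ gives

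$$Z_x\le\sum_{a,b}{}^{\!*}\,|K_{a-b}|\,U_aV_b,\qquad U_a=\frac{|A^y(a)|}{|A^y(y)|},\quad V_b=\frac{|G^y(b,x)|}{|G^y(y,x)|}.\tag{14}$$

The star restricts the sum to $\min(a,b)<y\le\max(a,b)$, so that $|a-b|=|a-y|+|b-y|$.

The bounds of Lemma 2(i) for $G(y,\cdot)$ also hold for $G^y(y,\cdot)$, by (8) and $\langle|1-d_y\rho_y|^q\rangle_y\ge1$. For $0<|b-y|<y$ write

$$V_b=\frac{T_b}{|G^y(y,b)|},\qquad T_b=\left|\frac{G^y(y,b)G^y(b,x)}{G^y(y,x)}\right|.$$

Then (10) and Lemma 2(i) give $\langle V_b^{q/2}\rangle\le e^{C(1+|b-y|)}$. For $|b-y|\ge y$ the same bound follows directly from (b) and Lemma 2(i), since $x-y<20|b-y|$.

These two arguments also give $\langle U_a^{q/2}\rangle\le e^{C(1+|a-y|)}$. In the second we use $|A^y(y)|\ge\sqrt{\mu_0}\,|G^y(0,y)|$. Therefore

$$\langle Z_x^{q/4}\rangle\le\sum_{j\ge1}2j\,|K_j|^{q/4}e^{C(1+j)}<\infty.\qquad∎$$

By (8), $|A(x)|\le(4Z_x+2)|A(y)|\,|G(y,x)|$. Together with (10), this shows that for fixed $\eta>0$, w.o.p.,

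$$\big|\ln|A(x)|-\ln|A(y)|-\ln|G(y,x)|\big|\le\eta Q\tag{15}$$

for all pairs in Lemma 3. Moreover, the terms of (14) with $|b-y|>Q$ sum w.o.p. to less than one. For $y>Q$ we thus have, w.o.p.,

$$Z_x\le1+X\max\Big(1,\max_{0<|b-y|\le Q}T_b\Big),\qquad\langle X^{q/4}\rangle\le C.\tag{16}$$

Here $X$ is the sum of the remaining terms with each $T_b$ replaced by one. It does not depend on $x$.

We can now express the recurrences in terms of lifetimes. As in [7, 9], we use a weak uniform damping. Let $\mathcal M$ be either one level $m\le0$ or all of them. Since $K(DK)^t$ is symmetric, in the untruncated system

$$\Phi(\epsilon):=\sum_{t\ge0}(1-\epsilon)^t\sum_{m\in\mathcal M}\mu_mP_m(t+1)=\sum_x|d_x|^2W_x(\epsilon),\tag{17}$$

$$W_x(\epsilon)=\sum_{t\ge0}(1-\epsilon)^t\sum_{m\in\mathcal M}\mu_m\big|[K(DK)^t]_{mx}\big|^2.$$

Here $W_x\le1$ is the damped probability of ionizing through $\mathcal M$ when starting from $x$. In the truncated system define

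$$\tau_x=\sum_u|d_u|^2|G(u,x)|^2,\qquad Y_x=\ln\frac{\tau_x}{|A(x)|^2},\qquad w_x=\frac{\sum_{m\in\mathcal M}|A_m(x)|^2}{|A(x)|^2}.$$

Thus $e^{Y_x}$ is the stored probability divided by the outgoing flux, and $w_x$ is the share of that flux passing through $\mathcal M$. By (b) and Lemma 2(i) for $G(x,x)$, w.o.p. $|\ln\tau_x|\le CQ$ for $1\le x\le N/3$.

**Lemma 4.** *Fix $\lambda>1$ and let $\epsilon\in[e^{-s}/\lambda,e^{-s}]$. Then $\sum_{x>N/3}\langle W_x\rangle=O(e^{-cQ})$, and*

$$\langle W_x(\epsilon)\rangle=\Big\langle\frac{w_x}{1+\epsilon e^{Y_x}}\Big\rangle+O(e^{-cQ}),\qquad1\le x\le N/3.\tag{18}$$

*Proof.* Put $r^2=1-\epsilon$, and let a subscript $r$ mean that $D$ is replaced by $rD$ in $G$. The terms of $G_r=\sum_tr^tK(DK)^t$ have different degrees in the $d_n$, so they are orthogonal in the mean. Hence $\langle W_x\rangle=\langle w_{x,r}|A_r(x)|^2\rangle$ in the untruncated system.

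Lemma 1 and (11) extend to this system by Fatou's lemma, and $\|G_r\|\le2/\epsilon$. Discarding $x>N/3$ and truncating at $N$ therefore costs at most $C\epsilon^{-2}e^{-cN}$.

In the truncated damped system, average over $\theta_x$ using (8) and $\langle|1-re^{i\theta}\rho|^{-2}\rangle=(1-r^2|\rho|^2)^{-1}$. Express $1-r^2|\rho|^2$ by (7), noting that the columns $G_r(\cdot,x)$ and $G_r^x(\cdot,x)$ are proportional. The result is the exact identity

$$\langle w_{x,r}|A_r(x)|^2\rangle=\Big\langle\frac{w_{x,r}|A_r(x)|^2}{|A_r(x)|^2+\sum_{u>N}|G_r(u,x)|^2+\epsilon\tau_{x,r}}\Big\rangle.$$

The fraction lies in $[0,1]$, so it is enough to remove the damping w.o.p.

Let $\vartheta$ be the maximum of $|A_r(u)|/|A(u)|$ over the support of $D$. It is almost surely finite by (a). From $A_r(x)-A(x)=(r-1)\sum_uA_r(u)d_uG(u,x)$ and (10), w.o.p.

$$|A_r(x)-A(x)|\le C\epsilon Ne^Q\,\vartheta\,|A(x)|$$

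for every $x$ in that support. Hence $\vartheta\le2$, and the relative error is $O(e^{-s/2})$.

The restriction of $G$ to the support has norm at most $CNe^Q$ w.o.p., so the resolvent identity gives the same relative accuracy for $\tau_x$. Finally, the sum over $u>N$ is w.o.p. at most $e^{-cN}$ by Lemma 1, which is negligible against $\epsilon\tau_x$. ∎

The finitely many terms $x\le0$ in (17) have limits as $\epsilon\to0$, so they drop out of differences. Lemma 4 gives

$$\langle\Phi(e^{-s}/\lambda)-\Phi(e^{-s})\rangle=\Big\langle\sum_{1\le x\le N/3}w_x\,g(Y_x-s)\Big\rangle+o(1),\tag{19}$$

where

$$g(u)=\frac1{1+e^u/\lambda}-\frac1{1+e^u},\qquad|g'|\le g\le Ce^{-|u|},\qquad\int g=\ln\lambda.$$

We first count the points $Y_x$ on a coarse scale. For fixed $\eta>0$, w.o.p. $|Y_1|\le CQ$ and

$$|Y_{x'}-Y_x-2\gamma(x'-x)|\le\eta(x'-x)+CQ,\qquad1\le x\le x'\le N/3.\tag{20}$$

Indeed, for $x\le(R+1)Q$, (b) and Lemma 2(i) give $|Y_x|\le CQ$. Beyond this range, cut $[x,x']$ into blocks of length $Q$ and a remainder. Apply (15) to each piece and Lemma 2(ii) to each full block, both with tolerance $\eta/4$. The remainder contributes $O(Q)$ by (b) and Lemma 2(i).

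By (20), an interval of length $L$ contains at most $C(L+Q)$ points $Y_x$, and $\sum_xg(Y_x-\sigma)\le CQ$ for every $\sigma$. Also, only the levels in $I=[s/4\gamma,\,s/\gamma]$ contribute appreciably to (19).

The main step is to pass from this coarse information to intervals of length one. Choose a level $x_0\in I$ and put

$$S(\sigma)=\sum_{x\in I}w_x\,g(Y_x-\sigma),\qquad S_0(\sigma)=w_{x_0}\sum_{x\in I}g(Y_x-\sigma).$$

**Lemma 5.** *Let $\nu=q/100$. If $\sigma,\sigma'\in[s,s+\sqrt s]$, $|\sigma-\sigma'|\le1$ and $x\in I$, then*

$$|\langle S(\sigma)\rangle-\langle S_0(\sigma')\rangle|\le Cs^{-\nu},\qquad|\langle w_x\rangle-\langle w_{x_0}\rangle|\le Cs^{-\nu}.$$

*Proof.* We begin by showing that imposing one resonance at a random place hardly changes the averages. This is the usual second-moment argument for planting a rare configuration.

Choose $\mathcal J\ge c\sqrt s$ levels $y_j$ in $[s/16\gamma,\,s/8\gamma]$, at mutual distances greater than $\sqrt s$. Let $\tilde\rho_j$ be $\rho_{y_j}$ computed with all levels farther than $\sqrt s$ from $y_j$ switched off. It depends on none of the $\theta_{y_i}$. The detunings

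$$\varphi_j=\theta_{y_j}+\arg\tilde\rho_j\pmod{2\pi}$$

are therefore independent and uniform. Each $\varphi_j$ is also independent of all the phases other than $\theta_{y_j}$.

Let $\delta\in[s^{-1/4},2s^{-1/4}]$, and let $E_j$ be the event $\varphi_j\in[\delta,2\delta]$. The variable $(2\pi/\mathcal J\delta)\sum_j\mathbf 1_{E_j}$ has mean one and variance $O(s^{-1/4})$. Since $\langle S^2\rangle\le CQ^2$, the Cauchy–Schwarz inequality gives

$$\langle S(\sigma)\rangle=\frac1{\mathcal J}\sum_j\langle S(\sigma)\mid E_j\rangle+O(Qs^{-1/8}).\tag{21}$$

The same holds for $S_0$ and $w_x$.

Next we bound the number of relevant levels that bypass the resonance. For $y\in[s/17\gamma,\,s/7\gamma]$ and $x\in I$ define

$$Y_x^y=\ln\frac{\tau_x^y}{|A^y(y)|^2\,|G^y(y,x)|^2},$$

which does not depend on $\theta_y$. Since $x-y\ge cs$, (8) and Lemma 1 give the first of the following estimates, and (8) and (15) give the second. Both hold w.o.p.:

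$$\tau_x^y=\tau_x\,(1+O(e^{-cs})),\qquad|Y_x^y-Y_x|\le CQ.\tag{22}$$

Fix $y=y_j$ and a large constant $C_1$. Call $x\in I$ *exceptional* if $|Y_x^y-\sigma|\le C_1Q$ and $Z_x>s^{1/8}$. This property does not involve $\theta_y$, so we may estimate it without conditioning on $E_j$. By (16), w.o.p. it requires one of two events.

The first is $X>s^{1/20}$. This event is the same for all $x$ and has probability $O(s^{-q/80})$. By (20) and (22), w.o.p. at most $CQ$ levels satisfy $|Y_x^y-\sigma|\le C_1Q$.

The second is $T_b>s^{1/20}$ for some $b$ with $0<|b-y|\le Q$. Applying (22) at $y$ and at $b$, an exceptional $x$ has $|Y_x^b-\sigma|\le CQ$ w.o.p. This condition does not involve $\theta_b$. Averaging over $\theta_b$ with (10) thus gives

$${\rm Prob}\big(T_b>s^{1/20},\ |Y_x^b-\sigma|\le CQ\big)\le Cs^{-1/80}\,{\rm Prob}\big(|Y_x^b-\sigma|\le CQ\big).$$

The probabilities on the right sum over $x$ to $O(Q)$, again by (20) and (22). There are $2Q$ choices of $b$. The mean number of exceptional levels is therefore $O(Q^2s^{-q/80})=O(s^{-\nu})$.

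Now condition on $E_j$. By (7) and Lemma 1, w.o.p. $1-|\rho_y|^2\le e^{-cs}$. By (11), w.o.p. $|\rho_y-\tilde\rho_j|\le e^{-c\sqrt s}$. Hence $|\zeta_y|^{-1}=\varphi_j(1+O(s^{-1/2}))$. If $Z_x\le s^{1/8}$, the second term in

$$A(x)=A^y(x)+\zeta_y\,G^y(y,x)\,A^y(y)$$

exceeds the first by a factor of at least $cs^{1/8}$. Writing $w^y$ for the share of $\mathcal M$ in the vector $A^y(y)$, we obtain

$$Y_x=Y_x^y+2\ln\varphi_j+O(s^{-1/8}),\qquad w_x=w^y+O(s^{-1/8}).\tag{23}$$

We insert (23) into $S$. Since $|g'|\le g$, the errors add up to $O(Qs^{-1/8})$. Levels with $|Y_x^y-\sigma|>C_1Q$ contribute negligibly before and after the substitution, by (22). Exceptional levels contribute $O(s^{-\nu})$ in the mean. Thus

$$\langle S(\sigma)\mid E_j\rangle=\int_1^2\Big\langle w^y\sum_{x\in I}g\big(Y_x^y+2\ln u+2\ln\delta-\sigma\big)\Big\rangle\,du+O(s^{-\nu}).\tag{24}$$

The same formula holds for $S_0$, because ${\rm Prob}(Z_{x_0}>s^{1/8})\le Cs^{-q/32}$ by Lemma 3.

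The integral in (24) depends on $\sigma$ and $\delta$ only through $\sigma-2\ln\delta$. As $2\ln2>1$, we can choose admissible $\delta,\delta'$ with $\sigma-2\ln\delta=\sigma'-2\ln\delta'$. With (21), this proves the first claim.

Likewise, (21), (23) and Lemma 3 give $\langle w_x\rangle=\mathcal J^{-1}\sum_j\langle w^{y_j}\rangle+O(s^{-\nu})$ for every $x\in I$. This proves the second claim. ∎

*Proof of the Theorem.* Put $L=s^{\nu/2}$, so that $L\gg Q$. Applying Lemma 5 at most $O(L)$ times and averaging over $\sigma$, we get

$$\langle S(s)\rangle=\frac1L\int_s^{s+L}\langle S_0(\sigma)\rangle\,d\sigma+o(1)
=\Big\langle\frac{w_{x_0}}L\int g(u)\,\#\{x\in I:\ s\le Y_x-u\le s+L\}\,du\Big\rangle+o(1).$$

The range $|u|>Q$ is negligible. For $|u|\le Q$, (20) shows that $Y_x$ crosses the indicated interval in steps of size $O(Q)$. Apply (20) from a level whose $Y_x$ is within $O(Q)$ of the midpoint. The number of points in the interval is then $(L/2\gamma)(1+O(\eta))+O(Q)$. Since $\eta$ is arbitrary, (19) becomes

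$$\langle\Phi(e^{-s}/\lambda)-\Phi(e^{-s})\rangle=\frac\ell2\,\langle w_{x_0}\rangle\ln\lambda+o(1).\tag{25}$$

When $\mathcal M$ is the whole border, $w_{x_0}=1$. For a single level we must show that $\langle w_{x_0}\rangle$ converges. If $s\le s'\le2s$, the corresponding intervals $I$ share a level $x$. Changing the truncation from $\lfloor s^2\rfloor$ to $\lfloor s'^2\rfloor$ changes $A(x)$ by at most $e^{-cs^2}$ w.o.p., by (11). On the other hand, $|A(x)|\ge e^{-Cs}$ w.o.p., by Lemma 2(i). By Lemma 5, the values of $\langle w_{x_0}\rangle$ at $s$ and $s'$ therefore differ by $O(s^{-\nu})$. This is summable over dyadic scales, so a limit $b_m$ exists.

To prove $b_m>0$ and $\sum b_m=1$, we compare all amplitudes with the amplitude at level $h$. For $x=x_0$,

$$|G(m,x)|\le|K_{m-x}|+\sum_a|K_{m-a}|\,|d_aG(a,x)|.$$

For $a\le x$, the ratio $|d_aG(a,x)/G(h,x)|$ equals $T/|G(h,a)|$, with $T$ as in (10). For $1\le a\le x$ its moment of order $q/2$ is thus at most $e^{Ca}$. For $a>x$ the same bound follows from (b) and $\langle|G(h,x)|^{-q}\rangle\le e^{Cx}$. For each fixed $a\le0$, the variable $1/|G(h,a)|$ is bounded in probability, by (b) and $\langle\ln|G(h,a)|\rangle\ge\ln|K_{h-a}|$. Only finitely many such $a$ occur in the sum.

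The factorial decay of $K_j$ now shows that $\sum_{m\le-j}|G(m,x)/G(h,x)|$ is bounded in probability for $j=0$, and tends to zero in probability as $j\to\infty$, uniformly in $s$. Conversely, $|G(h,x)/G(m,x)|=T/|G(m,h)|$ is bounded in probability for each $m\le0$. Each share is therefore bounded away from zero in probability, and the distant shares have a uniformly small sum in the mean. This gives both properties of the $b_m$.

We return to the time domain. Write $\bar P(t)=\sum_{m\in\mathcal M}\mu_m\langle P_m(t+1)\rangle$ and $\bar\Phi=\langle\Phi\rangle$. We have shown that, for every $\lambda>1$,

$$\bar\Phi(\epsilon/\lambda)-\bar\Phi(\epsilon)\to\mathcal A\ln\lambda\quad(\epsilon\to0),\qquad\mathcal A=\frac\ell2\sum_{m\in\mathcal M}b_m.$$

By convexity, this difference lies between $\epsilon(1-1/\lambda)|\bar\Phi'(\epsilon)|$ and $\epsilon(1-1/\lambda)|\bar\Phi'(\epsilon/\lambda)|$. Letting $\lambda\downarrow1$ gives $\sum_tt\bar P(t)(1-\epsilon)^t\sim\mathcal A/\epsilon$.

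We use Karamata's theorem [12]. If $c_t\ge0$ and $\sum c_t(1-\epsilon)^t\sim\epsilon^{-\varrho}H(1/\epsilon)$, with $\varrho\ge0$ and $H$ slowly varying, then $\sum_{t'\le t}c_{t'}\sim t^\varrho H(t)/\Gamma(1+\varrho)$. With $\varrho=1$ it yields

$$\sum_{t<t'\le\lambda t}t'\bar P(t')\sim\mathcal A(\lambda-1)t.$$

Since $\bar P$ is nonincreasing, it follows that

$$\frac{2\mathcal A}{1+\lambda}\le\liminf t\bar P(t)\le\limsup t\bar P(t)\le\frac{2\mathcal A\lambda}{1+\lambda}.$$

Letting $\lambda\downarrow1$ proves (4) and (5).

Finally, let $\mathcal M$ be the whole border and $\epsilon=e^{-s}$. For fixed $\eta>0$, Lemma 4 and (20) give

$$\Big\langle\sum_{1\le x<(1-\eta)s/2\gamma}(1-W_x)+\sum_{x>(1+\eta)s/2\gamma}W_x\Big\rangle=O(e^{-cQ}).$$

This is summable over integer $s$, so the bracketed quantity tends to zero almost surely along the integers. By (17) and the monotonicity of $\Phi$, almost surely $\Phi(\epsilon)\sim(\ell/2)\ln(1/\epsilon)$. Karamata's theorem with $\varrho=0$ gives (6). ∎

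The law (4) also describes atoms prepared in the bound levels. The symmetry used in (17) gives

$$P(t+1)=\sum_x(1-\mu_x)\,[P_x(t)-P_x(t+1)].$$

For a sharp border, the right side is the ionization current of an incoherent population with unit weight on each bound level. Its mean is asymptotic to $\ell/2t$, and so measures the localization length with no adjustable constant. This $\ell$ is the typical decay length (3), which need not equal the length fitted to an averaged photon distribution.

In [5] the recurrences were related to $1/f$ noise through the estimate $C(t)\propto tP(t)$ for the correlations. We have not proved that estimate. The theorem establishes its premise in the present model: $t\langle P(t)\rangle$ reaches a nonzero plateau.

To conclude, in the random-phase Kepler map the $1/t$ decay is an exact asymptotic law at every kick strength. Its amplitude is half the localization length, and the border determines only how this amplitude is shared among the levels. The proof uses independent phases and a half-infinite ladder, with time counted in iterations. It does not cover the deterministic Coulomb problem, tunneling from stability islands, or the survival probability of an individual level with no direct width.
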